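\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\title{The Approximability of Partial Function Extension\\ for Coverage Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given values on a family of subsets of $[m]$, each of size at most $d$, we want a coverage function that matches them within the smallest possible multiplicative factor. Bhaskar and Kumar proved that deciding whether an exact match exists is NP-complete, and gave a $(\min\{d,m^{2/3}\}\log d)$-approximation for the best factor.

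We give an $O(m^{3/10})$-approximation, and an $O(m^{1/4+\eps})$-approximation when every element lies in $m^{o(1)}$ of the given sets. The same method improves the $\tilde O(m^{1/3})$-approximation for Red-Blue Set Cover. As a function of $d$, we show that the best possible ratio is $\Theta(d)$ unless P $=$ NP. We also show that it is NP-hard to tell an extendible partial function from one that no coverage function matches within a factor of $2^{(\log m)^{1-\eps}}$.
\end{abstract}

\section{Introduction}

How closely can a coverage function fit a table of values? A function $f:2^{[m]}\to\mathbb{R}_{\ge0}$ is a \emph{coverage function} if each $j\in[m]$ can be given a subset of a weighted universe so that $f(T)$ is the weight of the union of the subsets given to the members of $T$. Such functions model valuations in auctions, influence in networks and the benefit of opening facilities. In these settings the function is usually seen only on a few sets, and with errors.

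Bhaskar and Kumar~\cite{BK} formalized the question as follows. The input is a \emph{partial function} $H=\{(T_1,f_1),\dots,(T_n,f_n)\}$, with \emph{defined sets} $T_i\subseteq[m]$ and values $f_i\ge 0$. \emph{Coverage Extension} asks whether some coverage function has $f(T_i)=f_i$ for all $i$. \emph{Coverage Approximate Extension} asks for the least $\alpha\ge1$, denoted $\alpha^*$, for which some coverage function has $f_i\le f(T_i)\le\alpha f_i$ for all $i$. Let $d=\max_i|T_i|$. They proved that the first problem is NP-complete. For the second they gave the ratio $\min\{d,m^{2/3}\}\log d$, and the ratio $d$ when $d$ is constant. They also showed that the parameter on which their algorithm relies can be off by a factor of $\Omega(\sqrt m/\log m)$.

\paragraph*{Our Contribution}
We first strengthen NP-hardness to a gap statement.

\begin{theorem}\label{thm:gap}
For every $\eps>0$, it is NP-hard to distinguish extendible partial functions from those with $\alpha^*\ge 2^{(\log m)^{1-\eps}}$.
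\end{theorem}

Our main results are two algorithms. Both are deterministic, and both return a coverage function that attains the stated ratio. Their running times are polynomial, with large exponents.

\begin{theorem}\label{thm:general}
Coverage Approximate Extension has an $O(m^{3/10})$-approximation algorithm.
\end{theorem}

The \emph{frequency} $D$ of an instance is the largest number of defined sets that contain one element.

\begin{theorem}\label{thm:freq}
For every fixed $0<\eps\le1$, Coverage Approximate Extension has an $O(m^{1/4+\eps}D^{\lceil 2/\eps\rceil})$-approximation algorithm. In particular, if $D=m^{o(1)}$ then the ratio $O(m^{1/4+\eps})$ is attainable for every $\eps>0$.
\end{theorem}

For the parameter $d$ we determine the best ratio up to a constant. The lower bound uses the recent theorem of Fei, Minzer and Wang on $4$-to-$1$ games~\cite{FMW}.

\begin{theorem}\label{thm:d}
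Coverage Approximate Extension has a $d$-approximation algorithm, whether or not $d$ is constant. For every fixed $d\ge200$, it is NP-hard to distinguish $\alpha^*\le20$ from $\alpha^*\ge d/9$.
\end{theorem}

Theorems~\ref{thm:general} and~\ref{thm:freq} rest on a procedure that searches for a set on which one coverage function is much larger than another. This is also the main step in \emph{Red-Blue Set Cover}~\cite{CDKM}. There we are given $m$ sets of red and blue elements, and must cover all $k$ blue elements while covering as few red ones as possible. The best previous ratio is $\tilde O(m^{1/3})$, due to Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV}.

\begin{corollary}\label{cor:rb}
Red-Blue Set Cover has an $O(m^{3/10}\log k)$-approximation algorithm. If every set has $m^{o(1)}$ red elements, it has an $O(m^{1/4+\eps}\log k)$-approximation algorithm for every $\eps>0$.
\end{corollary}

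Under the Hypergraph Dense-vs-Random conjecture, the exponent $1/4$ in Corollary~\ref{cor:rb} cannot be lowered: the hard instances of~\cite{CDM,CMV} have a constant number of red elements in each set. Two gaps remain. We do not reach $1/4$ for unrestricted frequency. We also prove no lower bound polynomial in $m$ for the extension problem itself.

\paragraph*{Related Work}
We know of no improvement to~\cite{BK} in the literature. However, the algorithm of~\cite{CMV} also handles partial covers, and combining it with Lemma~\ref{lem:ellipsoid} below gives an $\tilde O(m^{1/3})$ ratio for the extension problem. We regard this as the bound to beat. Devanur et al.~\cite{DDSSS} study how well coverage functions approximate total submodular functions.

The exponent $1/4$ comes from the log-density method of Bhaskara et al.~\cite{BCCFV}. Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM} applied that method to Minimum $k$-Union, where the quantity to be covered is a cardinality and not a general coverage function. Our way of building candidate sets from degree classes descends from their backbone and hair steps. Our pruning procedure is the degree-binning lemma of~\cite{CMV}, with costs. What is new is the use of these steps. In place of one fixed caterpillar we use nested candidate sets, each extremal for a different exponent, and we pay for different parts of a solution at different levels of the nesting. Other borrowed tools are credited where they appear.

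\section{Preliminaries}

A function $f$ is a coverage function iff there are coefficients $w(S)\ge0$, for nonempty $S\subseteq[m]$, such that
\begin{equation}\label{eq:w}
f(T)=\sum_{S:\,S\cap T\ne\emptyset}w(S)\qquad\text{for all }T\subseteq[m];
\end{equation}
see~\cite{CH}. If $f_i=0$, no set with positive coefficient may meet $T_i$, so we delete the elements of $T_i$ from the ground set. If a set with positive value is then empty, $\alpha^*=\infty$. Our algorithms may therefore assume that all $T_i$ are nonempty and all $f_i$ are positive. The function that is constant on nonempty sets then shows that $\alpha^*\le\max_if_i/\min_if_i$.

We call the indices $v\in[n]$ \emph{items}. For $j\in[m]$ let $N(j)=\{v:j\in T_v\}$, and let $N(S)=\bigcup_{j\in S}N(j)$. For $W\subseteq[m]$ let $\deg_W(v)=|T_v\cap W|$. Given rational costs $c_v\ge0$, we write $c(R)=\sum_{v\in R}c_v$ and $g(S)=c(N(S))$. Throughout, $\ell=\lceil\log_2m\rceil$.

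\begin{definition}
An \emph{$A$-oracle} is a polynomial-time algorithm that is given costs $c$ and value queries to a monotone submodular function $h$ with $h(\emptyset)=0$. It either fails or returns a set $J$ with $h(J)>g(J)$. It must not fail if $h(S)>A\,g(S)$ for some $S$.
\end{definition}

The next lemma is the usual ellipsoid argument with approximate separation~\cite{CV}.

\begin{lemma}\label{lem:ellipsoid}
An $A$-oracle, with $A\ge1$, yields a $2A$-approximation for Coverage Approximate Extension.
\end{lemma}

Proofs omitted from the main text are given in the appendix.

\section{Coverage Extension}

We use the following PCP theorem, in the form stated in~\cite{DHK}.

\begin{theorem}[\cite{DFKRS}]\label{thm:pcp}
Fix $\eps>0$ and let $\delta=2^{-(\log N)^{1-\eps}}$, where $N$ is the input length. Every language in NP has a PCP verifier that uses $O(\log N)$ random bits, makes $t=O(1/\eps)$ queries over an alphabet of size $\mathrm{poly}(1/\delta)$, and has perfect completeness and soundness error $\delta$.
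\end{theorem}

Our reduction resembles the one for Red-Blue Set Cover~\cite{CDKM,DS}. The difficulty is that we must state the value of every defined set without knowing a satisfying assignment. We overcome it by including all shifts of the alphabet.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
View the verifier as a list of constraints over the alphabet $\mathbb{Z}_r$. The ground set consists of the triples $(C,a,z)$, where $C$ is a constraint, $a$ is an assignment to its variables that satisfies it, and $z\in\mathbb{Z}_r$. Thus $m\le\mathrm{poly}(N)$. The defined sets are:
\begin{itemize}
\item for each constraint $C$, the set $T_C$ of triples that begin with $C$, with value $r$;
\item for each $z$, the set $T_z$ of triples that end with $z$, with value $1$;
\item for each queried variable $x$ and each $b\in\mathbb{Z}_r$, the set $T_{x,b}$ of triples in which $C$ contains $x$ and $a(x)+z=b$, with value $1$.
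\end{itemize}
Suppose $a^*$ satisfies every constraint. For each $z$, give coefficient $1$ to the set of all triples $(C,a^*|_C,z)$. By~\eqref{eq:w}, this is an exact extension.

Conversely, suppose coefficients $w$ achieve the factor $\alpha$. For a set $S$, define the lists $L_0(S)=\{z:S\cap T_z\ne\emptyset\}$ and $L_x(S)=\{b:S\cap T_{x,b}\ne\emptyset\}$. For each list $L$ we have $\sum_Sw(S)|L(S)|\le\alpha r$. Since $L_0(S)$ is nonempty, also $\sum_Sw(S)\le\alpha r$. Let $K=2(t+1)\alpha$ and fix $C$. The sets that meet $T_C$ have total coefficient at least $r$. By Markov's inequality, the sets for which $L_0$, or $L_x$ for some variable $x$ of $C$, has more than $K$ entries have total coefficient at most $r/2$.

Now pick $S$ with probability proportional to $w(S)$. Pick $z\in L_0(S)$ and each $b_x\in L_x(S)$ uniformly (arbitrarily if the list is empty), and assign $b_x-z$ to $x$. This satisfies $C$ with probability at least $K^{-(t+1)}/(2\alpha)\ge K^{-(t+2)}$. On a no-instance, therefore, $K\ge\delta^{-1/(t+2)}$ and $\alpha\ge2^{\Omega((\log N)^{1-\eps})}$. As $\eps$ is arbitrary, the theorem follows.
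\end{proof}

\section{Coverage Approximate Extension}

We obtain our oracles by approximating $g$ with costs on a shallow tree. Let $\mcR$ be a family of sets of items that contains $\emptyset$, and let $q$ be a constant. The nodes of the tree at depth $i\le q$ are the sequences $(R_1,\dots,R_i)$ of members of $\mcR$. The root costs nothing, and any other such node costs $c(R_i\setminus(R_1\cup\dots\cup R_{i-1}))$. We say that it \emph{buys} $R_i$. Each node at depth $q$ has, for each $j\in[m]$, a leaf child with label $j$ and cost $c(N(j)\setminus(R_1\cup\dots\cup R_q))$.

A \emph{plan} for $P\subseteq[m]$ is a subtree that contains the root and, for each $j\in P$, a leaf labelled $j$. Its cost is the total cost of its nodes, which is at least $g(P)$.

\begin{definition}
The family $\mcR$ is \emph{$A$-good} at depth $q$ if every nonempty $S\subseteq[m]$ has a nonempty subset $P$ with a plan of cost at most $A\,g(S)|P|/|S|$.
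\end{definition}

\begin{lemma}\label{lem:greedy}
If for every cost vector we can compute in polynomial time a family that is $A$-good at depth $q$, then there is a $(q+1)(1+\ln m)A$-oracle.
\end{lemma}

So it suffices to construct good families, and $h$ plays no further role. Sets with $g(S)=0$ have plans of cost $0$, and we ignore them.

Both constructions start from a few subsets of $[m]$, said to have \emph{rank} $0$, and apply simple operations. An operation on sets of rank at most $L$ produces sets of rank at most $L+1$. We call the resulting subsets of $[m]$ \emph{containers}. Each operation has a bounded number of arguments and polynomially many outcomes, so all sets of bounded rank can be listed in polynomial time. The algorithm only lists them. All choices that depend on $S$ belong to the analysis.

\subsection*{Small frequency}

Fix an integer $q\ge2$ and a constant $0<\eta<1$. The containers of rank $0$ are $[m]$ and the singletons. There is one operation. For containers $W,W'$ and powers of two $a,b\le m$, it produces
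\[
\Phi(W,W',a,b)=\{j\in W:\text{some }v\in N(j)\text{ has }a\le\deg_{W'}(v)<2a\text{ and }b\le\deg_W(v)<2b\}.
\]
At most $D|W'|/a$ items have $\deg_{W'}(v)\ge a$, so
\begin{equation}\label{eq:phi}
|\Phi(W,W',a,b)|\le|W'|\cdot 2Db/a .
\end{equation}
Let $\mcR$ consist of $\emptyset$ and the sets $\{v:c_v\le\tau\deg_W(v)\}$, for $\tau>0$ and $W$ of rank at most $q\eta^{-q}$. Each $W$ contributes at most $n+1$ sets.

Fix $S$. We decompose it into nested \emph{blocks} $(P,W,L)$, where $P\subseteq S\cap W$ and $W$ is a container of rank at most $L$. The only block at level $0$ is $(S,[m],0)$. For $1\le i\le q-1$, we split each block $(P,W,L)$ at level $i-1$ as follows. Let $\eta_i=\eta^{q-i}$, and start with $P^+=P$. While $P^+$ is nonempty, choose an integer $L'\ge L$ and a nonempty container $W'\subseteq W$ of rank at most $L'$ to maximize
\begin{equation}\label{eq:potential}
\frac{|P^+\cap W'|}{|W'|^{i/q}\;m^{\eta_iL'}} .
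\end{equation}
Make $(P^+\cap W',W',L')$ a block at level $i$, and remove its elements from $P^+$. A singleton in $P^+$, with $L'=L$, has value $m^{-\eta_iL}$. Hence $L'-L\le1/\eta_i$, and all ranks are at most $q\eta^{-q}$.

For $j\in S$, let $(P_i,W_i,L_i)$ be the block at level $i$ that contains $j$, and put $P_q=W_q=\{j\}$. Let $\rho_i=|W_i|/|P_i|$. The first lemma says that, on average over the levels, the containers are not much larger than their blocks.

\begin{lemma}\label{lem:density}
For every $j\in S$, we have $\prod_{i=0}^{q-1}\rho_i^{1/q}\le m^{(1+1/q)^2/4+q\eta}$.
\end{lemma}

\begin{proof}
We claim that for $1\le i\le q$,
\[
|P_i|/|W_i|^{(i-1)/q}\le m^\eta\,|P_{i-1}|/|W_{i-1}|^{(i-1)/q}.
\]
For $i=1$ this is trivial. For $i\ge2$, the pair $(W_i,L_i)$ was a candidate when $W_{i-1}$ was chosen, where we take $L_q=L_{q-1}$. At that time $P_i\subseteq P^+$. The claim follows from~\eqref{eq:potential}, since $\eta_{i-1}(L_i-L_{i-1})\le\eta$.

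Thus $\rho_{i-1}/\rho_i\le m^\eta(|W_{i-1}|/|W_i|)^{1-(i-1)/q}$. Since $\rho_q=1$,
\[
\prod_{i=0}^{q-1}\rho_i^{1/q}=\prod_{i=1}^{q}\Big(\frac{\rho_{i-1}}{\rho_i}\Big)^{i/q}\le m^{q\eta}\prod_{i=1}^q\Big(\frac{|W_{i-1}|}{|W_i|}\Big)^{\frac iq\left(1-\frac{i-1}q\right)} .
\]
Each exponent is a product of two numbers with sum $1+1/q$, so it is at most $(1+1/q)^2/4$. The bases are at least $1$, and their product is $m$.
\end{proof}

The second lemma says that an item shared by many elements of $S$ has large degree into the containers, again on average. Let $K=2^{10}q^2(\ell+1)^2m^\eta$.

\begin{lemma}\label{lem:degree}
Let $B\subseteq S$, and choose an item $v(j)\in N(j)$ for each $j\in B$. Let $t_i(j)$ be the number of $j'\in B\cap P_i$ with $v(j')=v(j)$, and let $\delta_i(j)=\deg_{W_i}(v(j))$. Then all but at most $|S|/8$ elements $j\in B$ satisfy
\[
t_0(j)\le(KD)^{q-1}\prod_{i=0}^{q-1}\delta_i(j)^{1/q}.
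\]
\end{lemma}

\begin{proof}
Fix $1\le i\le q-1$. We show that all but $|S|/(8q)$ elements of $B$ satisfy
\begin{equation}\label{eq:step}
t_{i-1}\le KD\,(\delta_{i-1}/\delta_i)^{i/q}\,t_i .
\end{equation}
Multiplying these inequalities and using $t_{q-1}\le\delta_{q-1}$ then proves the lemma.

Let $t^+(j)$ be the number of $j'\in B\cap P^+$ with $v(j')=v(j)$, at the moment when the level-$i$ block of $j$ is chosen. Consider a group of $t$ elements that share a level-$(i-1)$ block and a chosen item. Fewer than $t/(16q)$ of them have $t^+<t/(16q)$, because all such elements are still in $P^+$ when the first of them is removed. So $t_{i-1}\le16q\,t^+$ for all but $|S|/(16q)$ elements.

Next fix a level-$i$ block $(P',W',L')$, its parent $(P,W,L)$, and powers of two $a,b\le m$. Let $\Lambda=16q(\ell+1)^2m^\eta$. Let $Y$ be the set of $j\in B\cap P'$ with
\[
a\le\delta_i(j)<2a,\qquad b\le\delta_{i-1}(j)<2b,\qquad t^+(j)>\Lambda(2Db/a)^{i/q}\,t_i(j).
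\]
The container $\Phi=\Phi(W,W',a,b)$ includes every element of $B\cap P^+$ that chose the same item as some member of $Y$. Summing over these items gives $|P^+\cap\Phi|\ge\Lambda(2Db/a)^{i/q}|Y|$. On the other hand, $(\Phi,L'+1)$ was a candidate when $W'$ was chosen. By~\eqref{eq:phi} and~\eqref{eq:potential}, $|P^+\cap\Phi|\le m^\eta(2Db/a)^{i/q}|P'|$. Hence $|Y|\le m^\eta|P'|/\Lambda$.

Over all level-$i$ blocks and all $a,b$, the sets $Y$ contain at most $|S|/(16q)$ elements. Every other element has $t^+\le\Lambda(4D\delta_{i-1}/\delta_i)^{i/q}t_i$. As $K=64q\Lambda$, this gives~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Let
\[
\beta=8(KD)^{q-1}m^{(1+1/q)^2/4+q\eta}\,g(S)/|S| .
\]
Each block $(P,W,L)$ buys the set $\{v:c_v\le\beta\deg_W(v)|P|/|W|\}\in\mcR$. This costs at most $\beta D|P|$, because $\sum_v\deg_W(v)\le D|W|$. Over all $q$ levels the cost is at most $q\beta D|S|$.

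Let $B$ be the set of $j\in S$ that have an item $v(j)\in N(j)$ bought by none of the blocks containing $j$. For $j\in B$ and every $0\le i<q$, we have $\delta_i(j)<\rho_i\,c_{v(j)}/\beta$. By Lemmas~\ref{lem:density} and~\ref{lem:degree}, all but $|S|/8$ elements of $B$ satisfy $c_{v(j)}/t_0(j)>8g(S)/|S|$. But $\sum_{j\in B}c_{v(j)}/t_0(j)\le g(S)$, so at most $|S|/8$ elements satisfy this. Hence $|B|\le|S|/4$.

The elements of $S\setminus B$ have leaves of cost $0$, so $S\setminus B$ has a plan of cost at most $2q\beta D|S\setminus B|$. Thus $\mcR$ is $A$-good at depth $q$, with $A=O(D^qm^{(1+1/q)^2/4+2q\eta}\ell^{2q})$. Take $q=\lceil2/\eps\rceil$ and $\eta=\eps/(8q)$. The exponent of $m$ is then at most $1/4+5\eps/8$, and Lemmas~\ref{lem:greedy} and~\ref{lem:ellipsoid} finish the proof.
\end{proof}

\subsection*{Arbitrary frequency}

The argument above loses a factor of $D$ at every level. To avoid this we use depth $2$ and make the unpaid costs uniform at each level.

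The procedure $\textsc{Prune}(W,Q,\beta,s)$ takes a set $W\subseteq[m]$, a set $Q$ of items, a number $\beta>0$ and an integer $s\in[m]$. It starts with $X=\{j\in W:g(\{j\})\le2^\ell\beta\}$ and $Q^{\ell+1}=Q$. For $i=\ell,\dots,1$ it does the following.
\begin{enumerate}
\item Let $Q^i$ be $Q^{i+1}$ together with all items $v$ that have $\deg_X(v)>2^i|W|/s$.
\item Let $W^i=\{j\in X:c(N(j)\setminus Q^i)>2^{i-1}\beta\}$, and remove $W^i$ from $X$.
\end{enumerate}
Finally it sets $W^0=X$ and $Q^0=Q^1$. When round $i$ starts, every $j\in X$ has $c(N(j)\setminus Q^{i+1})\le2^i\beta$. So the items added in that round cost at most $\beta s$. The sets $W^0,\dots,W^\ell$ partition the initial $X$, and:
\begin{enumerate}
\item[(P1)] $c(Q^i\setminus Q)\le\ell\beta s$ for all $i$, and $c(N(j)\setminus Q^0)\le\beta$ for all $j\in W^0$.
\item[(P2)] For $i\ge1$, every $j\in W^i$ has $2^{i-1}\beta<c(N(j)\setminus Q^i)\le2^i\beta$, and every $v\notin Q^i$ has $\deg_{W^i}(v)\le2^i|W|/s$.
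\end{enumerate}

We now assign ranks both to containers and to sets of items. The containers $[m],T_1,\dots,T_n$ and the empty set of items have rank $0$. The operations are these:
\begin{enumerate}
\item[(a)] Intersect two containers.
\item[(b)] Take any $W^i$ or $Q^i$ from $\textsc{Prune}(W,Q,\beta,s)$. Here $\beta$ is a power of two between $c_{\min}/m$ and $2m\,c([n])$, where $c_{\min}$ is the least positive cost.
\item[(c)] From $W$, $Q$, an integer $a\le m$ and a threshold $\tau$, form the container $\{j:c(N(j)\cap R)\ge\tau\}$, where $R=\{v\notin Q:a\le\deg_W(v)<2a\}$.
\end{enumerate}
Let $\eta>0$ be a sufficiently small absolute constant, and let $\mcR$ consist of the item sets of rank at most $1/\eta+14$. We show that $\mcR$ is $O(m^{0.2995}\ell^2)$-good at depth $2$. We may assume that $m$ is large. We write $x\lesssim y$ for $x\le m^{O(\eta)}y$, where the implied constant is absolute. This notation absorbs powers of $\ell$.

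\paragraph*{Setting up.}
Fix $S$, and let $\beta$ be the least power of two that is at least $m^{0.2995}g(S)/|S|$. Every $j\in S$ has $g(\{j\})\le2^\ell\beta$. Choose an integer $L_0\ge0$ and a nonempty container $U_0$ of rank at most $L_0$ to maximize $|S\cap U_0|\,|U_0|^{-0.299}m^{-\eta L_0}$. Put $m_0=|U_0|$, $k_0=|S\cap U_0|$ and $A_0=\beta k_0/g(S)$. Comparison with $([m],0)$ gives $L_0\le1/\eta$ and
\begin{equation}\label{eq:A0}
A_0\ge m^{0.0005}\,m_0^{0.299}.
\end{equation}

Run $\textsc{Prune}(U_0,\emptyset,\beta,k_0)$, and choose $i_0$ such that $S_1=S\cap W^{i_0}$ has at least $k_0/(\ell+1)$ elements. Put $U=W^{i_0}$, $Q=Q^{i_0}$ and $u=2^{i_0}m_0/k_0$. By (P1), $c(Q)\le\ell(\ell+1)\beta|S_1|$.

Call a nonempty set $P\subseteq S_1$ \emph{cheap} if some $Q'\in\mcR$ satisfies $c(Q'\setminus Q)\le\ell(\ell+1)\beta|P|$ and $c(N(j)\setminus Q')\le\beta$ for all $j\in P$. Remove disjoint cheap sets from $S_1$ for as long as possible. If they cover at least half of $S_1$, we buy $Q$ at depth $1$ and their sets $Q'$ at depth $2$. This plan costs $O(\ell^2\beta)$ per covered element, as required.

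Suppose instead that a set $S_2$ with $|S_2|>|S_1|/2$ remains and has no cheap subset. We will derive a contradiction. Note that $i_0\ge1$, since otherwise $S_2$ would be cheap. By (P2), every $v\notin Q$ has $\deg_U(v)\le u$.

Let $\sigma=2(1+\ln m)g(S)/|S_2|$, so that $\beta/\sigma\gtrsim A_0$. There is a nonempty $Z\subseteq S_2$ such that
\begin{equation}\label{eq:share}
\sum_{v\in N(j)}\frac{c_v}{\deg_Z(v)}\le\sigma\qquad\text{for all }j\in Z.
\end{equation}
To see this, start with $Z=S_2$ and delete violating elements one at a time, as in Shapley cost sharing~\cite{MS}. The potential $\sum_vc_v\sum_{k=1}^{\deg_Z(v)}1/k$ is initially at most $(1+\ln m)g(S)$, and each deletion lowers it by more than $\sigma$. So fewer than $|S_2|/2$ elements are deleted.

\paragraph*{Bounds on containers.}
For $0<b\le1$, call $(b,\Psi)$ a \emph{bound at rank $L$} if $|Z\cap W|\lesssim\Psi|W|^b$ for every container $W\subseteq U$ of rank at most $L$. The pair $(1,1)$ is a bound at every rank. By the choice of $U_0$, the pair $(3/10,\,k_0m_0^{-0.299})$ is a bound at rank $L_0+14$. The next lemma uses the absence of cheap sets to derive new bounds.

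\begin{lemma}\label{lem:split}
Let $L_0+1\le L\le L_0+11$. Let $(b_1,\Psi_1)$ and $(b_2,\Psi_2)$ be bounds at rank $L+3$ with $b_1\le b_2$, and put $\nu=1+b_2-b_1$. Then $\big(b_2/\nu,\;(\Psi_1\Psi_2u^{b_1}/A_0)^{1/\nu}\big)$ is a bound at rank $L$.
\end{lemma}

\begin{proof}
Let $W\subseteq U$ have rank at most $L$, and suppose $s=|Z\cap W|\ge1$. Run $\textsc{Prune}(W,Q,\beta,s)$, and choose $i$ such that $P=Z\cap W^i$ has at least $s/(\ell+1)$ elements. Since $P$ is not cheap, (P1) gives $i\ge1$. Let $\Gamma=2^i\beta$.

Call an item \emph{popular} if $\deg_Z(v)\ge\Gamma/(4\sigma)$. For $j\in P$, the unpopular items of $N(j)$ cost at most $\Gamma/4$ by~\eqref{eq:share}. By (P2), the popular items of $N(j)\setminus Q^i$ therefore cost at least $\Gamma/4$. Group the items by their degree into $W^i$. We obtain a power of two $a\le2^i|W|/s$ such that the set $R^*$ of popular items in
\[
R=\{v\notin Q^i:a\le\deg_{W^i}(v)<2a\}
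\]
satisfies $\sum_{v\in R^*}c_v\deg_P(v)\gtrsim s\Gamma$. The second bound, applied to the container $T_v\cap W^i$, gives $\deg_P(v)\lesssim\Psi_2a^{b_2}$ for $v\in R$. Hence
\begin{equation}\label{eq:lower}
c(R^*)\gtrsim\frac{s\Gamma}{\Psi_2a^{b_2}} .
\end{equation}

For $j\in U$, let $\phi(j)=\min\{1,c(N(j)\cap R)/\Gamma\}$. By (P2), $c(R)\le|W|\Gamma/a$. Items of $R$ lie outside $Q$, so they have degree at most $u$ into $U$. Thus $\sum_{j\in U}\phi(j)\le|W|u/a$. For $0<\tau\le1$, the set $U_\tau=\{j\in U:\phi(j)\ge\tau\}$ is a container of rank at most $L+3$. The first bound and Jensen's inequality give
\[
\sum_{j\in Z}\phi(j)=\int_0^1|Z\cap U_\tau|\,d\tau\lesssim\Psi_1\int_0^1|U_\tau|^{b_1}\,d\tau\le\Psi_1(|W|u/a)^{b_1}.
\]
Now split the cost of each item of $R^*$ equally among the elements of $Z$ that it contains. An element $j$ receives at most $\sigma$ by~\eqref{eq:share}. It also receives at most $4\sigma\,c(N(j)\cap R)/\Gamma$, since the items are popular. So it receives at most $4\sigma\phi(j)$, and
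\begin{equation}\label{eq:upper}
c(R^*)\lesssim\sigma\Psi_1(|W|u/a)^{b_1}.
\end{equation}
Combine~\eqref{eq:lower} and~\eqref{eq:upper} with $\Gamma/\sigma\gtrsim2^iA_0$ and $a\le2^i|W|/s$:
\[
2^iA_0\,s\lesssim\Psi_1\Psi_2(|W|u)^{b_1}a^{b_2-b_1}\le2^i\,\Psi_1\Psi_2u^{b_1}|W|^{b_2}s^{b_1-b_2}.
\]
That is, $s^\nu\lesssim\Psi_1\Psi_2u^{b_1}|W|^{b_2}/A_0$.
\end{proof}

On the other hand, no bound can be too strong.

\begin{lemma}\label{lem:limit}
Every bound $(b,\Psi)$ at rank $L_0+2$ satisfies $\Psi u^b\gtrsim2^{i_0}A_0$.
\end{lemma}

\begin{proof}
Take any $j\in Z$. By (P2), $c(N(j)\setminus Q)>2^{i_0-1}\beta$. By~\eqref{eq:share}, some $v\in N(j)\setminus Q$ then has $\deg_Z(v)\ge2^{i_0-1}\beta/\sigma\gtrsim2^{i_0}A_0$. Apply the bound to $T_v\cap U$, which has at most $u$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take logarithms to base $m$. Let $\lambda=\log A_0$, $\xi=\log2^{i_0}$ and $\omega=\log m_0$. Describe a bound $(b,\Psi)$ by $b$ and $\theta=\log(\Psi u^b)$. In these terms, Lemma~\ref{lem:split} produces
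\[
b=b_2/\nu,\qquad\theta=(\theta_1+\theta_2-\lambda)/\nu,
\]
and Lemma~\ref{lem:limit} says that $\theta\ge\lambda+\xi-O(\eta)$. The two initial bounds have $\theta$ equal to $x=\log(k_0m_0^{-0.299}u^{0.3})$ and $y=\log u\ge0$. From the definition of $u$,
\begin{equation}\label{eq:xy}
x+0.7y=\xi+0.701\,\omega .
\end{equation}
We apply Lemma~\ref{lem:split} six times.
\[
\begin{array}{c|c|c|l}
\text{row}&\text{from rows}&b&\theta\\\hline
1&&3/10&x\\
2&&1&y\\
3&1,2&10/17&(10x+10y-10\lambda)/17\\
4&1,3&100/219&(270x+100y-270\lambda)/219\\
5&3,2&17/24&(10x+27y-27\lambda)/24\\
6&4,2&219/338&(270x+319y-489\lambda)/338\\
7&1,5&85/169&(170x+135y-255\lambda)/169\\
8&1,6&1095/2278&(3040x+1595y-4135\lambda)/2278
\end{array}
\]
The derivation has depth four, so every row is a bound at rank $L_0+2$. Lemma~\ref{lem:limit} for rows 3, 7 and 8 gives, up to additive errors $O(\eta)$,
\begin{align*}
10x+10y&\ge27\lambda+17\xi,\\
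170x+135y&\ge424\lambda+169\xi,\\
3040x+1595y&\ge6413\lambda+2278\xi .
\end{align*}
Adding these with weights $113$, $12$ and $1$ yields
\[
6210x+4345y\ge14552\lambda+6227\xi-O(\eta).
\]
By~\eqref{eq:xy} and $y\ge0$, the left side is at most $6210(\xi+0.701\omega)$. As $\xi\ge0$, we get $\lambda\le0.2992\,\omega+O(\eta)$. But~\eqref{eq:A0} says that $\lambda\ge0.299\,\omega+0.0005$, and $\omega\le1$. For small $\eta$ this is a contradiction.

Hence $\mcR$ is $O(m^{0.2995}\ell^2)$-good. Lemmas~\ref{lem:greedy} and~\ref{lem:ellipsoid} give the ratio $O(m^{0.2995}\ell^3)=O(m^{3/10})$.
\end{proof}

\section{Defined Sets of Bounded Size}

Our lower bound starts from the following theorem.

\begin{theorem}[\cite{FMW}]\label{thm:41}
For every $\delta>0$, the following problem is NP-hard for alphabets $\Sigma,\Sigma'$ whose size is bounded in terms of $\delta$. The input is a bipartite multigraph with an exactly $4$-to-$1$ map $\pi_e:\Sigma\to\Sigma'$ on each edge $e=(u,v)$. The task is to distinguish whether some labelling $\chi$ satisfies $\pi_e(\chi(u))=\chi(v)$ on every edge, or no labelling satisfies this on more than a $\delta$ fraction of the edges.
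\end{theorem}

We use two distributions on $\{0,1\}^d$. The distribution $\mu_0$ gives a uniformly random vector with probability $2/d$, and the zero vector otherwise. The distribution $\mu_1$ gives the all-ones vector with probability $1/(2d)$, a uniformly random unit vector with probability $1/2$, and the zero vector otherwise. Under both, each bit has mean $1/d$ and each product of two distinct bits has mean $1/(2d)$. So they have the same pairwise marginals, yet their probabilities of being nonzero differ by a factor of $\Omega(d)$. Pairs of this kind are familiar from approximate inclusion-exclusion~\cite{LN}.

Let $M$ be a large constant. The ground set consists of the pairs $(u,x)$, where $u$ is a left vertex and $x\in\{0,1\}^{\Sigma\times[M]}$. For each edge $e$, fix a bijection $\bar\pi_e:\Sigma\to\Sigma'\times[4]$ whose first component is $\pi_e$. For $t\in\{0,1\}$, a \emph{test of type $t$} is generated as follows.
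\begin{enumerate}
\item Pick a right vertex $v$ with probability proportional to its degree. Pick $d$ edges $e_k=(u_k,v)$ at $v$, uniformly and independently.
\item Pick a matrix $Y$ with rows $Y^1,\dots,Y^d$ and with columns indexed by $\Sigma'\times[4]\times[M]$. The columns are independent samples from $\mu_t$. Then replace each entry, independently with probability $1/d$, by a fresh bit of mean $1/d$.
\item Output the set $\{(u_k,x^k):k\in[d]\}$, where $x^k_{a,p}=Y^k_{\bar\pi_{e_k}(a),p}$.
\end{enumerate}
Let $p_t(Z)$ be the probability that this set meets a given subset $Z$ of the ground set.

\begin{lemma}\label{lem:sound}
There is $\delta=\delta(d)>0$, independent of $M$ and the alphabets, such that if no labelling satisfies more than a $\delta$ fraction of the edges, then $p_1(Z)\le p_0(Z)+0.01$ for every $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
For the upper bound, restrict~\eqref{eq:w} to singletons $S$, as is done in~\cite{BK} for the $L_1$ problem, and minimize $\alpha$ by linear programming. If $f^*$ is an optimal coverage function, then $f(T)=\sum_{j\in T}f^*(\{j\})$ has this form and satisfies $f^*(T_i)\le f(T_i)\le d\,f^*(T_i)$. So the program has value at most $d\alpha^*$.

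For the lower bound, take $\delta$ from Lemma~\ref{lem:sound}. For $b\in\Sigma'$ and $\iota:[d]\to[4]$, let $F(b,\iota)$ be the fraction of $p\in[M]$ such that $Y^k_{b,\iota(k),p}=1$ for some $k$. For type $0$, the mean of $F(b,\iota)$ is at least $1/d$ and at most $4\cdot2/d+1/d=9/d$. For type $1$, some value of $\iota$ is taken at least $d/4$ times, so the mean is at least $\frac18(1-1/d)\ge1/10$.

Call a test of type $0$ \emph{typical} if every $F(b,\iota)$ lies in $[1/(2d),10/d]$. Call a test of type $1$ typical if every $F(b,\iota)$ is at least $1/12$. We choose $M$ so large that a test of either type is typical with probability at least $0.99$. The defined sets are the outputs of the typical tests, with value $1/(2d)$ for type $0$ and $1/12$ for type $1$. There are polynomially many of them.

Suppose $\chi$ satisfies every edge. For each $p\in[M]$, give coefficient $1/M$ to the set $\{(u,x):x_{\chi(u),p}=1\}$. On the output of a test, the resulting coverage function equals $F(\chi(v),\iota)$, where $\iota(k)$ is the second component of $\bar\pi_{e_k}(\chi(u_k))$. Hence $\alpha^*\le20$. Since $10/d<1/12$, no set receives both values in this case. If some set does receive both, the reduction outputs $\{(\{1\},d),(\{1,2\},1)\}$ instead, which has $\alpha^*=d$.

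Now suppose no labelling satisfies more than a $\delta$ fraction of the edges. Let $f$, with coefficients $w$, achieve the factor $\alpha$. Select each set $S$ independently with probability $1-e^{-w(S)}$, and let $Z$ be the union of the selected sets. Then $Z$ meets a set $T$ with probability $1-e^{-f(T)}$. Hence
\[
\E\,p_1(Z)\ge0.99\,(1-e^{-1/12})>0.079,\qquad\E\,p_0(Z)\le0.01+\alpha/(2d).
\]
By Lemma~\ref{lem:sound}, $\alpha/(2d)\ge0.059$, so $\alpha\ge d/9$.
\end{proof}

\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:ellipsoid}}
For $\lambda\ge1$, consider the following system in variables $c,c'\in\mathbb{R}^n_{\ge0}$:
\[
\sum_if_ic'_i\ge1+\lambda\sum_if_ic_i,\qquad c'(N(J))\le c(N(J))\quad\text{for all }J\subseteq[m].
\]
Run the ellipsoid method on it~\cite[Chapter 6]{GLS}. At a nonnegative point that satisfies the first constraint, call the oracle with costs $c$ and $h(S)=c'(N(S))$. If it returns a set $J$, we have a violated constraint. If it fails, we abandon this value of $\lambda$.

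If the oracle fails, then $h\le Ag$ on all sets. For an optimal coverage function with coefficients $w$, this gives
\[
\sum_if_ic'_i\le\sum_Sw(S)h(S)\le A\sum_Sw(S)g(S)\le A\alpha^*\sum_if_ic_i ,
\]
so $\lambda<A\alpha^*$. If the oracle never fails, the method finds polynomially many sets $J$ whose constraints already make the system infeasible. By Farkas' lemma, there are then coefficients supported on these sets with $f_i\le f(T_i)\le\lambda f_i$ for all $i$. We find them by linear programming.

Try $\lambda=1,2,4,\dots$ in turn. The first successful value is at most $2A\alpha^*$. It is reached after polynomially many attempts, since $\alpha^*\le\max_if_i/\min_if_i$. \qed

\subsection*{Proof of Lemma~\ref{lem:greedy}}
Apply goodness to $S$, then to the part of $S$ not yet covered, and so on. When $k$ elements remain, each newly covered element costs at most $A\,g(S)/k$. So every $S$ has a plan of cost at most $(1+\ln m)A\,g(S)$.

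We search the tree by a recursive greedy procedure in the style of~\cite{CZ,CP}. Let $h'=h/(q+1)$ and $h'(X\mid J)=h'(X\cup J)-h'(J)$. For a node $z$ and a set $J$, the call $\textsc{Grow}(z,J)$ first builds a set $G$. If $z$ is a leaf labelled $j$, then $G=\{j\}$. Otherwise $G$ starts empty, and for each child $z'$ in turn we add $\textsc{Grow}(z',J\cup G)$ to $G$. The call \emph{passes} and returns $G$ if $h'(G\mid J)>\cost(z)$. Otherwise it returns $\emptyset$. Each node is visited once.

We claim that every subtree $\mathcal{P}$ rooted at $z$, whose labelled leaves have label set $P$, satisfies
\[
h'\big(P\mid J\cup\textsc{Grow}(z,J)\big)\le\cost(\mathcal{P}).
\]
By induction and submodularity, $h'(P\mid J\cup G)\le\cost(\mathcal{P})-\cost(z)$ once $G$ is built. This proves the claim if the call passes. If it does not, then $h'(P\mid J)\le h'(G\mid J)+h'(P\mid J\cup G)\le\cost(\mathcal{P})$.

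Let $J^*=\textsc{Grow}(\text{root},\emptyset)$. If $h(S)>(q+1)(1+\ln m)A\,g(S)$, then $h'(S)$ exceeds the cost of a plan for $S$, and the claim shows that $J^*\ne\emptyset$. Suppose that $J^*\ne\emptyset$. The nodes that pass together with all their ancestors form a plan for $J^*$. At each fixed depth, the marginal values $h'(G\mid J)$ of these nodes telescope to $h'(J^*)$, so their total cost is less than $h'(J^*)$. Summing over the depths $1,\dots,q+1$ gives $g(J^*)<h(J^*)$. The oracle returns $J^*$ if it is nonempty, and fails otherwise. \qed

\subsection*{Proof of Corollary~\ref{cor:rb}}
Let $[m]$ index the sets, and let the items be the red elements, with unit costs. Then $D$ is the largest number of red elements in a set. The proofs of Theorems~\ref{thm:general} and~\ref{thm:freq} provide $A$-oracles with the required values of $A$.

Guess the optimum $\mathrm{OPT}$, which we may assume is positive. When $k'$ blue elements are uncovered, let $h(S)$ be $2A\cdot\mathrm{OPT}/k'$ times the number of these that $S$ covers. An optimal solution has $h>Ag$. So the oracle returns a set that covers at most $2A\cdot\mathrm{OPT}/k'$ red elements per new blue element. Repeating until $k'=0$ costs at most $2A(1+\ln k)\,\mathrm{OPT}$. \qed

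\subsection*{Proof of Lemma~\ref{lem:sound}}
We combine a Lindeberg replacement argument~\cite{MOO} with the usual influence decoding~\cite{KKMO}. All norms refer to independent bits of mean $1/d$. Let $\mathsf{T}_\rho$ be the noise operator, and let $\rho=1-1/d$. Let $\E_a$ average over coordinate $a$, and let $\Delta_a\psi=\psi-\E_a\psi$. By hypercontractivity~\cite[Chapter 10]{OD}, there is $r\in(2,3]$, depending only on $d$, such that $\|\mathsf{T}_{\sqrt\rho}\psi\|_r\le\|\psi\|_2$ for all $\psi$. Define $I_a(\psi)=\|\Delta_a\mathsf{T}_{\sqrt\rho}\psi\|_2^2$. If $\psi$ takes values in $[0,1]$, its Fourier expansion gives $I_a(\psi)\le1$ and $\sum_aI_a(\psi)\le\max_kk\rho^k\le d$.

Let $\psi_u(x)$ be the indicator of $(u,x)\notin Z$. For a right vertex $v$, let $\psi_v$ be the average of $\psi_u$ over the edges $e=(u,v)$, with coordinates renamed by $\bar\pi_e$. Put $G_v=\mathsf{T}_\rho\psi_v$. Then
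\[
1-p_t(Z)=\E_v\,\E\prod_{k=1}^dG_v(Y^k),
\]
where $Y$ now has independent columns from $\mu_t$, without noise.

Fix $v$, and change the columns from $\mu_0$ to $\mu_1$ one at a time. At column $a$, write $G_v=\E_aG_v+\Delta_aG_v$ in each factor and expand the product. A term with at most two factors $\Delta_aG_v$ involves at most two entries of column $a$, so its expectation does not change. All factors have absolute value at most $1$, and each row always consists of independent bits of mean $1/d$. By H\"older's inequality, every other term has expectation of absolute value at most
\[
\|\Delta_aG_v\|_3^3\le\|\Delta_aG_v\|_r^r\le I_a(\psi_v)^{r/2}.
\]
The total change is therefore at most $2^{d+1}d\,\max_aI_a(\psi_v)^{r/2-1}$.

Suppose $p_1(Z)-p_0(Z)>0.01$. With probability at least $0.005$ over $v$, the change exceeds $0.005$. Each such $v$ has a coordinate $a$ with $I_a(\psi_v)\ge\tau$, where $\tau>0$ depends only on $d$. Label $v$ by the $\Sigma'$-component of $a$. Since $I_a$ is convex, on at least a $\tau/2$ fraction of the edges $(u,v)$ the coordinate of $\psi_u$ that corresponds to $a$ has influence at least $\tau/2$. Each $\psi_u$ has at most $2d/\tau$ coordinates of such influence. Label $u$ by the $\Sigma$-component of a random one, if there is any. In expectation, this labelling satisfies at least a $0.005\,\tau^2/(4d)$ fraction of the edges. Any smaller $\delta$ proves the lemma. \qed

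\end{document}
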